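\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\ot}{\otimes}
\newcommand{\ntr}{n_{\mathrm{tr}}}
\newcommand{\naut}{n_{\mathrm{aut}}}

\title{A nilpotency dichotomy for addressable transversal gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
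A group $G$ of logical gates is \emph{addressable} on a quantum code if each of its elements can be applied to any one of the $k$ logical subsystems while the others are left alone. Asymptotically good codes with transversally addressable diagonal gates, such as $T$, were constructed recently. In the other direction, there are no-go theorems for particular Clifford gates on CSS codes. This raises the question of which groups can be addressed on good codes.

We answer it for all groups, all local dimensions and all exact codes. Suppose that $G$ is transversal on some error-detecting code. We show that the least length of a code of distance $d$ on which $G$ is transversally addressable is $\Theta(k+d)$ if $G$ is nilpotent, and $\Theta(kd)$ if it is not. On qubits the lower bound is $n\geq kd$, and it applies, for instance, to the single-qubit Clifford group. If gates may also permute the physical sites, the optimal length in the non-nilpotent case becomes $\Theta(d+kd/\log d)$, so good codes remain impossible. The lower bounds assume no stabilizer structure. The codes that attain them are in general nonadditive.
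\end{abstract}

\tableofcontents

\section{Introduction}

Transversal gates act on each physical qudit separately and therefore do not spread errors. By the theorem of Eastin and Knill \cite{EK}, the logical gates that they implement on an error-detecting code form a finite group. For a code with many logical qubits one would like this group to contain gates on individual qubits, because an algorithm rarely applies the same gate everywhere. This requirement is known as \emph{addressability} \cite{GJ,HVWZ}.

One way to meet it is to put each logical qubit in its own code block. Protecting $k$ qubits to distance $d$ then costs at least $kd$ physical qubits, whereas an asymptotically good code needs only $O(k+d)$. Guyot and Jaques \cite{GJ} posed the problem of either performing addressable gates on such efficient codes or proving that this cannot be done. The answers known so far concern particular gates. We prove that one property of the gate group decides the matter.

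\begin{enumerate}
\item[i)] If the group is not nilpotent, separate blocks are optimal up to a constant factor. Allowing permutations of the physical qudits saves at most a factor of order $\log d$, and this is tight.
\item[ii)] If the group is nilpotent and is transversal on some code, then it is transversally addressable on asymptotically good codes of the same local dimension.
\end{enumerate}

Below we first formulate the problem and the classification. We then discuss the two cases in turn, each with its consequences and the ideas of its proof.

\subsection{The addressability problem}

\paragraph{Codes and gates.}
Fix integers $q,m\geq2$. A \emph{code} with $n$ sites and $k$ logical subsystems is an isometry
\[ V\colon(\CC^m)^{\ot k}\to(\CC^q)^{\ot n}. \]
It has \emph{distance at least $d$} if $V^\dagger OV$ is a scalar for every operator $O$ supported on fewer than $d$ sites \cite{KL}. Throughout, $k\geq1$ and $d\geq2$, and logarithms are to base two unless another base is shown.

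A \emph{transversal gate} is a product $U_1\ot\cdots\ot U_n$ of arbitrary single-site unitaries. An \emph{automorphism gate} is a transversal gate followed by a permutation of the sites. Up to phases, these gates form the groups $\PU(q)^n$ and $\PU(q)\wr S_n$. A gate $U$ \emph{implements} the logical gate $g$ if $UV=Vg$ up to a phase. Gates that respect a fixed partition into groups of $r$ qubits are covered by taking $q=2^r$.

\begin{dfn}[Addressability]
A finite group $G\leq\PU(m)$ is \emph{transversally addressable} on $V$ if every $g_1\ot\cdots\ot g_k$ with $g_i\in G$ is implemented by a transversal gate. We write $\ntr(k,d)$ for the least length of such a code of distance at least $d$. The number $\naut(k,d)$ is defined in the same way with automorphism gates.
\end{dfn}

Both classes of gates are closed under products, so it is enough to implement the gates in which only one $g_i$ is nontrivial. By \cite{EK}, nothing is lost in assuming that $G$ is finite.

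Call $G$ \emph{$q$-realizable} if, for some $n_0$, a finite subgroup of $\PU(q)^{n_0}$ preserves an $m$-dimensional subspace of $(\CC^q)^{\ot n_0}$ and acts on it as $G$. No error correction is demanded of this subspace. The condition is necessary for $G$ to be transversal on any code (Lemma~\ref{lem:finite}). It always holds if $m\leq q$: extend the preimage of $G$ in $\SU(m)$ by the identity on $\CC^{q-m}$.

\paragraph{Main theorem.}

\begin{thm}[Dichotomy]\label{thm:main}
Let $G\leq\PU(m)$ be finite and $q$-realizable.
\begin{itemize}
\item[(a)] If $G$ is nilpotent, then $\ntr(k,d)=\Theta(k+d)$ and $\naut(k,d)=\Theta(k+d)$.
\item[(b)] If $G$ is not nilpotent, then $\ntr(k,d)=\Theta(kd)$ and $\naut(k,d)=\Theta(d+kd/\log d)$.
\end{itemize}
The implied constants depend only on $G$ and $q$. In particular, $G$ is addressable on an asymptotically good family of codes if and only if it is nilpotent.
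\end{thm}

\subsection{The non-nilpotent case}

\paragraph{Known no-go theorems.}
The closest earlier result is due to Guyot and Jaques \cite{GJ}. On CSS codes that do not split into smaller codes, they rule out addressing $H$, $HS$, $SH$ or CNOT by physical single-qubit Clifford gates. They also restrict what permutations can do on codes of high rate. Chakraborty and Gottesman \cite{CG} show that transversal Clifford gates on a stabilizer code cannot give the full Clifford group of several logical qubits. Zhan, Ye and Deng \cite{ZYD} treat qudits and automorphism gates. Koh et al.\ \cite{Koh} bound the length needed to address CNOT or diagonal gates on \emph{all} tuples of logical qubits, and their bounds do not grow with the distance.

\paragraph{Main theorem.}
Our lower bounds have explicit constants that do not depend on $G$.

\begin{thm}\label{thm:lower}
Let $G\leq\PU(m)$ be finite and not nilpotent. Then
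\[ \ntr(k,d)\geq\frac{kd}{2q-2}\qquad\text{and}\qquad\naut(k,d)\geq\frac{kd}{2(q+\log d)}. \]
For $q=2$ we have $\ntr(k,d)\geq kd$.
\end{thm}

\paragraph{Implications of Theorem~\ref{thm:lower} and relation to the literature.}

\begin{cor}\label{cor:examples}
Consider a code that encodes $k$ qubits into $n$ qubits with distance $d$.
\begin{itemize}
\item[(a)] If the Pauli gates and $HS$ are transversally addressable, then $n\geq kd$.
\item[(b)] If $X$ and a $Z$-rotation whose order is not a power of two are transversally addressable, then $n\geq kd$.
\item[(c)] Take two copies of the code. Suppose that, for each $i$, the CNOT gates in both directions between their $i^{th}$ logical qubits are implemented by products of gates on corresponding pairs of sites. Then $n\geq kd/6$.
\end{itemize}
\end{cor}

Indeed, the three groups are $A_4$, a dihedral group that is not a $2$-group, and $S_3$, and in (c) we take $q=m=4$. Logical Pauli gates are transversal on every stabilizer code. So (a) excludes addressable $HS$ on all good stabilizer codes, whatever the physical gates and the logical basis. Part (b) explains a feature of Meiburg's good codes \cite{Mei}. For dyadic angles they have transversal logical Pauli gates as well, but for other rational angles they come without this guarantee. By (b), the guarantee cannot be added.

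\paragraph{Proof technique: coprime action.}
The difficulty is that logical gates on different subsystems commute, while their physical implementations need not. We extract from the physical gates a $p$-group $P$ normalized by an $\ell$-group $R$, for distinct primes $p$ and $\ell$. Each logical subsystem gives a different irreducible representation of $R$ as a quotient of $P$. Maschke's theorem and the distance force each of these $k$ representations to be visible at $d$ sites. A single site can see only a few of them.

\subsection{The nilpotent case}

\paragraph{Known constructions.}
He, Vaikuntanathan, Wills and Zhang \cite{HVWZ} gave good codes with CCZ addressable on prescribed disjoint triples. Good CSS codes with addressable $T$ and other dyadic rotations appear in \cite{LWC,Mei,WLC}. Meiburg \cite{Mei} also treats every single-qubit gate of finite order, using nonadditive codes. Good LDPC codes with addressable $T$, CS and CCZ on disjoint triples are constructed in \cite{LDPC}. In these works the addressed gates, apart from Pauli gates, are simultaneously diagonalizable.

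\paragraph{Main theorem.}

\begin{thm}\label{thm:upper}
If $G\leq\PU(m)$ is finite, nilpotent and $q$-realizable, then $\ntr(k,d)=O(k+d)$.
\end{thm}

\paragraph{Implications of Theorem~\ref{thm:upper} and relation to the literature.}
For $m=2$ the nilpotent groups are the cyclic groups and the dihedral $2$-groups, and existence was already known from the works above. The new cases begin with larger logical subsystems. On a triple of qubits, for example, take the $X$ gates, the CNOT gates from lower to higher indices, the Toffoli gate with target $3$, and all diagonal gates whose entries are eighth roots of unity. They generate a $2$-group. Hence all of them are addressable on one good family with three qubits per site. Adding a single CNOT in the opposite direction raises the optimal length to $\Theta(kd)$.

Theorem~\ref{thm:upper} concerns existence. Its constants are large, and we do not obtain stabilizer or LDPC codes. The logical subsystems and the physical sites are fixed in advance, so Theorem~\ref{thm:main} does not classify general constant-depth circuits.

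\paragraph{Proof technique: classical reference frames.}
We use the reference-frame encoding of Hayden, Nezami, Popescu and Salton \cite{HNPS}; see also \cite{WA} and the finite clocks of \cite{Mei}. The data sit in an ordinary code, and the gates only move a register that holds a group element. That register needs just classical protection. Classical codes over non-abelian groups are known to be restricted \cite{For}, but we need to protect only a quotient of the stored element. Words in a $p$-group are polynomials of bounded degree, a fact familiar from \cite{BST}. We can therefore protect them with algebraic geometry codes, as is done for products in secret sharing \cite{CC} and for CCZ gates in \cite{WHY}.

\subsection{Organization of the paper}

Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:frames} turns frames into quantum codes and proves the upper bounds in Theorem~\ref{thm:main}(b). Section~\ref{sec:nilpotent} proves Theorem~\ref{thm:upper} and completes the classification. Appendix~\ref{sec:background} lists the standard facts (G1)--(G6) from group theory that we use.

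\section{Lower bounds in the non-nilpotent case}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Fix a non-nilpotent group $G$ and a code of length $n$ and distance at least $d$ on which $G$ is addressable by automorphism gates. If transversal gates suffice, all groups of physical gates below are chosen inside $\PU(q)^n$.

\subsection{Reduction to a coprime action}

We first pass to a finite group of physical gates.

\begin{lem}\label{lem:finite}
Suppose that every element of a finite group $L$ of logical gates is implemented by a transversal (respectively automorphism) gate. Then some finite group of such gates preserves the code and acts on it as $L$.
\end{lem}

\begin{proof}
The gates that implement elements of $L$ form a compact Lie group, which maps continuously onto $L$. Its identity component lies in the kernel. Now apply (G6).
\end{proof}

Taking $L=G\times1\times\cdots\times1$ shows that a transversally addressable group is $q$-realizable.

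\begin{lem}\label{lem:coprime}
There are primes $p\neq\ell$, a nontrivial irreducible $\FF_p[C_\ell]$-module $Y$, a finite $p$-group $P$ of physical gates, a finite $\ell$-group $R$ of physical gates normalizing $P$, and homomorphisms $\pi_i\colon P\to Y$ and $\chi_i\colon R\to C_\ell$ for $i\in[k]$, such that:
\begin{enumerate}
\item each $\pi_i$ is onto, and $(\chi_1,\dots,\chi_k)\colon R\to C_\ell^k$ is onto;
\item $\pi_i(rur^{-1})=\chi_i(r)\cdot\pi_i(u)$ for $r\in R$ and $u\in P$;
\item $\pi_i(u)=0$ if $u$ is supported on fewer than $d$ sites.
\end{enumerate}
\end{lem}

\begin{proof}
By (G1), $G$ contains a $p$-subgroup $P'$ and an $\ell$-element $t$ that induces an automorphism of order $\ell\neq p$ on it. By (G2), $t$ acts nontrivially on the $\FF_p$-vector space $P'/\Phi(P')$. Maschke's theorem gives a nontrivial irreducible quotient $Y$ of this space. So the subgroup $P'\rtimes\langle t\rangle$ of $G$ maps onto $Y\rtimes C_\ell$.

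By Lemma~\ref{lem:finite} there are a finite group $\Gamma$ of physical gates and a surjection $\theta\colon\Gamma\to(Y\rtimes C_\ell)^k$ that factors through the logical action. Let $P$ be a Sylow $p$-subgroup of the normal subgroup $\theta^{-1}(Y^k)$. Then $\theta(P)=Y^k$. By (G3) the normalizer of $P$ in $\Gamma$ maps onto $C_\ell^k$, and hence so does a Sylow $\ell$-subgroup $R$ of this normalizer.

Let $\pi_i$ and $\chi_i$ be the coordinate maps. Item 1 is clear, and item 2 holds because $Y$ is abelian. A gate that preserves the code and is supported on fewer than $d$ sites acts on the code as a scalar, which gives item 3.
\end{proof}

\subsection{Each logical subsystem is seen by many sites}

Let $\Delta\subseteq[n]$ be an orbit of $P$ on the sites, and let $P_\Delta$ be the image of $P$ in $\PU(q)\wr\Sym(\Delta)$. The group $R$ permutes these orbits, and conjugation by $r\in R$ gives an isomorphism $P_\Delta\to P_{r\Delta}$. Put
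\[ R_\Delta:=\{r\in R\mid r\Delta=\Delta\text{ and $r$ acts trivially on }P_\Delta\}. \]
We say that $\Delta$ \emph{sees} $i\in[k]$ if $\chi_i(R_\Delta)=1$. Since $R_{r\Delta}=rR_\Delta r^{-1}$, the orbits $\Delta$ and $r\Delta$ see the same indices. Let $E_i$ be the union of the orbits that see $i$.

\begin{prp}\label{prp:seen}
For every $i\in[k]$ we have $|E_i|\geq d$.
\end{prp}

\begin{proof}
Suppose $|E_i|<d$. In this proof $\Delta$ ranges over the orbits that do not see $i$. Let $\bar P$ be the image of $P$ in $\prod_\Delta P_\Delta$. The kernel of $P\to\bar P$ is supported on $E_i$, so $\pi_i$ factors through $\bar P$ by item 3 of Lemma~\ref{lem:coprime}.

Let $\Pi_j:=\prod_\Delta\Phi^j(P_\Delta)$, where $\Phi^j$ is the $j$-fold iterated Frattini subgroup. These groups are $R$-invariant and descend to $1$. Each quotient
\[ M_j:=\Pi_j/\Pi_{j+1}=\bigoplus_\Delta M_{j,\Delta} \]
is an $\FF_p[R]$-module whose summands are permuted by $R$. Choose $j$ maximal with $\pi_i(\bar P\cap\Pi_j)\neq0$. Let $R$ act on $Y$ through $\chi_i$. Since $Y$ is irreducible, it is a quotient of the submodule $(\bar P\cap\Pi_j)/(\bar P\cap\Pi_{j+1})$ of $M_j$. By Maschke's theorem, $Y$ embeds in $M_j$.

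Hence some projection $Y\to M_{j,\Delta}$ is nonzero. It is $R_\Delta$-equivariant, and $R_\Delta$ acts trivially on its target. But $\Delta$ does not see $i$, so $\chi_i(R_\Delta)=C_\ell$, and $Y$ is a nontrivial irreducible $R_\Delta$-module. This is a contradiction.
\end{proof}

It remains to bound the number of indices that one orbit sees. We use the following estimate.

\begin{lem}\label{lem:generators}
A finite $\ell$-subgroup of $\PU(q)$ is generated by $2q-2$ elements. For $\ell\neq p$, an $\ell$-subgroup of $\GL_b(\FF_p)$ is generated by $2b$ elements.
\end{lem}

\begin{proof}
The first group is the image of a finite $\ell$-subgroup of $\SU(q)$, which is monomial in some basis by (G5). Its diagonal matrices lie in a torus of dimension $q-1$, so they are generated by $q-1$ elements. The quotient by them is an $\ell$-subgroup of $S_q$. It has order at most $\ell^{q-1}$ and is therefore generated by $q-1$ elements. The same argument over $\overline{\FF}_p$ gives the second claim.
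\end{proof}

\subsection{Transversal gates}

\begin{proof}[Proof of Theorem~\ref{thm:lower} for $\ntr$]
Each orbit $\Delta$ is now a single site. If it sees $\nu$ indices, then $R/R_\Delta$ maps onto $C_\ell^\nu$. This group is a quotient of the image of $R$ in the copy of $\PU(q)$ at that site, so $\nu\leq2q-2$ by Lemma~\ref{lem:generators}. Proposition~\ref{prp:seen} gives
\[ kd\leq\sum_{i=1}^k|E_i|\leq(2q-2)n. \]

For $q=2$ we show that $R/R_\Delta$ is cyclic, so that $\nu\leq1$ and $kd\leq n$. The group $P_\Delta$ is a finite $p$-subgroup of $\PU(2)\cong\SO(3)$, so it is cyclic or a dihedral $2$-group. A rotation that normalizes a cyclic subgroup acts on it trivially or by inversion. In the dihedral case $\ell$ is odd. The automorphism group is then $S_3$ if $|P_\Delta|=4$, and a $2$-group if $|P_\Delta|>4$. In every case $R/R_\Delta$ has order at most three.
\end{proof}

\subsection{Automorphism gates}

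\begin{lem}\label{lem:orbit}
Let $\Delta$ be a $P$-orbit contained in a $PR$-orbit of size $w$. Then $\Delta$ sees at most $2(q+\log w)$ indices.
\end{lem}

\begin{proof}
Write $|\Delta|=p^b$. The stabilizer $R_1$ of $\Delta$ in $R$ has index $w/|\Delta|$. Being an $\ell$-group, it fixes a site $x\in\Delta$. It then acts on $\Delta\cong P/P_x$ by conjugation, where $P_x$ is the stabilizer of $x$ in $P$.

Define $P^{(0)}:=P$ and $P^{(j+1)}:=[P^{(j)},P](P^{(j)})^p$, and put $H_j:=P_xP^{(j)}$. The groups $H_j$ are $R_1$-invariant and descend from $P$ to $P_x$. Moreover $H_{j+1}$ is normal in $H_j$, and the quotients $W_j:=H_j/H_{j+1}$ are $\FF_p$-vector spaces of total dimension $b$. For a gate that fixes $x$, let $\tau$ denote its factor at $x$. Let $R_2$ be the kernel of the homomorphism
\[ R_1\to\GL\Big(\bigoplus_jW_j\Big)\times\PU(q) \]
given by conjugation and by $\tau$. By Lemma~\ref{lem:generators}, $R_1/R_2$ is generated by $2b+2q$ elements.

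We claim that $R_2\leq R_\Delta$. Let $z\in R_2$, and suppose inductively that $z$ acts trivially on $P/H_j$. Each fibre of $P/H_{j+1}\to P/H_j$ has $p$-power size, so it contains a fixed point of $z$. The group $W_j$ acts transitively on the fibre from the right and commutes with $z$. So $z$ fixes the whole fibre. It follows that $z$ fixes every site of $\Delta$.

For $u\in P$, the factor of $z$ at the site $ux$ is conjugate to $\tau(u^{-1}zu)$. Since $\tau(z)=1$, this equals $\tau(u^{-1}zuz^{-1})$, where $u^{-1}zuz^{-1}\in P_x$. It is thus both an $\ell$-element and a $p$-element, hence trivial. So $z$ restricts to the identity on $\Delta$, which proves the claim.

If $\Delta$ sees $\nu$ indices, the corresponding surjection $R\to C_\ell^\nu$ kills $R_2$. The image of $R_1$ has rank at most $2b+2q$ and index at most $w/|\Delta|$. Therefore
\[ \nu\leq2b+2q+\log(w/|\Delta|)\leq2(q+\log w).\qedhere \]
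\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower} for $\naut$]
Each $E_i$ is a union of $PR$-orbits $\Omega$. By Proposition~\ref{prp:seen} we have $\sum_{\Omega\subseteq E_i}\min(|\Omega|,d)\geq d$. Summing over $i$ and applying Lemma~\ref{lem:orbit} gives
\[ kd\leq\sum_\Omega2\min(|\Omega|,d)\,(q+\log|\Omega|)\leq\sum_\Omega2|\Omega|\,(q+\log d)=2n(q+\log d). \]
For $|\Omega|>d$, the second inequality uses that $(q+\log w)/w$ decreases for $w\geq2$.
\end{proof}

\begin{rem}
The distance was used only in item 3 of Lemma~\ref{lem:coprime}. Theorem~\ref{thm:lower} therefore also holds for subsystem codes of dressed distance $d$, with gates that may apply an arbitrary unitary to the gauge system.
\end{rem}

\section{From reference frames to quantum codes}\label{sec:frames}

From now on $G$ is $q$-realizable. Fix an isometry $V_0\colon\CC^m\to(\CC^q)^{\ot n_0}$ and a finite group $A\leq\PU(q)^{n_0}$ that preserves its image and acts there as $G$. Implied constants may depend on these data. The goal of this section is the following result.

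\begin{thm}\label{thm:general}
We have $\ntr(k,d)=O(kd)$ and $\naut(k,d)=O(d+kd/\log d)$.
\end{thm}

\subsection{The construction}

\begin{dfn}[Frame]
A \emph{$(k,d)$-frame} on $N$ sites consists of a finite group $\Gamma$, a surjective homomorphism $\lambda\colon\Gamma\to A^k$, a unitary representation $U$ of $\Gamma$ on $(\CC^q)^{\ot N}$ by automorphism gates, and a unit vector $v$, such that:
\begin{itemize}
\item[(F1)] for every $\gamma$, the vector $U(\gamma)v$ equals $v$ or is orthogonal to $v$;
\item[(F2)] if $\lambda(\gamma)\neq1$, then $\langle v,OU(\gamma)v\rangle=0$ for all $O$ supported on fewer than $d$ sites.
\end{itemize}
The frame is \emph{transversal} if all $U(\gamma)$ are transversal gates.
\end{dfn}

\begin{prp}\label{prp:frame}
A $(k,d)$-frame on $N$ sites gives $\naut(k,d)\leq N+O(k+d)$. If the frame is transversal, the same bound holds for $\ntr(k,d)$.
\end{prp}

\begin{proof}
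Good qubit codes exist \cite{CS}. By passing to a subcode and embedding $\CC^2$ in $\CC^q$, we obtain a code $E$ for $(\CC^m)^{\ot k}$ of length $O(k+d)$ and distance at least $d$.

For a unitary $a$ on $kn_0$ sites that represents an element of $A^k$, define $\rho(a)$ by $aV_0^{\ot k}=V_0^{\ot k}\rho(a)$. Fix a unit vector $u$ on $kn_0$ sites. Choose a unitary representative of each element of $A^k$, and write $a_\gamma$ for that of $\lambda(\gamma)$. Set
\begin{equation}\label{eq:encoder}
V\psi:=\sum_{\gamma\in\Gamma}U(\gamma)v\;\ot\;a_\gamma u\;\ot\;E\rho(a_\gamma)^{-1}\psi.
\end{equation}
Thanks to the middle factor, each summand is independent of the phase of $a_\gamma$. Substituting $\gamma\mapsto\delta\gamma$ therefore gives
\[ \big(U(\delta)\ot a_\delta\ot I\big)V=V\rho(a_\delta)\qquad\text{for all }\delta\in\Gamma. \]
As $\lambda$ is onto, these gates implement all of $G^k$.

To check the distance it suffices, by linearity, to consider $O=O_1\ot O_2\ot O_3$, where each factor is supported on fewer than $d$ sites of its register. Conjugation by $U(\gamma)$ preserves the size of supports. So (F2) shows that $\langle U(\gamma)v,O_1U(\gamma')v\rangle=0$ unless $\lambda(\gamma)=\lambda(\gamma')$. Writing $E^\dagger O_3E=cI$, we find
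\[ V^\dagger OV=c\sum_{\lambda(\gamma)=\lambda(\gamma')}\langle U(\gamma)v,O_1U(\gamma')v\rangle\,\langle a_\gamma u,O_2a_\gamma u\rangle\;I, \]
which is a scalar. For $O=I$ this scalar is at least $|\Gamma|$ by (F1). So a multiple of $V$ is the required code.
\end{proof}

Our transversal frames come from a purely classical object.

\begin{dfn}[Group code]
A \emph{$(k,d)$-group code} of length $N$ over a group $B$ is a subgroup $\Gamma\leq B^k\times B^N$ that projects onto $B^k$ and has the following property: if $(g,h)\in\Gamma$ and $g\neq1$, then $h$ has at least $d$ nontrivial entries.
\end{dfn}

Note that no condition is imposed on the elements with $g=1$.

\begin{lem}\label{lem:pointer}
A $(k,d)$-group code of length $N$ over $A$ gives a transversal $(k,d)$-frame on $O(N)$ sites.
\end{lem}

\begin{proof}
The operators $a\ot\bar a$, with $a$ representing an element of $A$, form a unitary representation of $A$ on $2n_0$ sites by transversal gates. Its character is $|\tr a|^2$, which is less than $q^{2n_0}$ away from the identity. By the character formula, the multiplicity of each irreducible representation in its $j^{th}$ tensor power tends to infinity with $j$. So some fixed tensor power $U_0$ contains the regular representation. In other words, it contains a unit vector $v_0$ whose translates by the elements of $A$ are orthonormal.

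For $\gamma=(g,h)$ put $\lambda(\gamma):=g$ and $U(\gamma):=U_0(h_1)\ot\cdots\ot U_0(h_N)$, and let $v:=v_0^{\ot N}$. Then (F1) is clear. If $g\neq1$, an operator on fewer than $d$ sites misses one of the $N$ factors with $h_j\neq1$. That factor contributes zero to the inner product, which gives (F2).
\end{proof}

\subsection{Frames for arbitrary groups}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Repeating each coordinate of $g\in A^k$ exactly $d$ times gives a group code of length $kd$. The bound on $\ntr$ follows from Lemma~\ref{lem:pointer} and Proposition~\ref{prp:frame}.

For $\naut$ we may assume $|A|\geq2$, since otherwise the frame on zero sites works. Let $r:=\max(1,\lfloor\log_{|A|}d\rfloor)$. Write $A^k$ as a product of $\lceil k/r\rceil$ groups $B$, each a product of at most $r$ copies of $A$. Then $|B|\leq d+|A|$. For each $B$ choose a multiple $w$ of $|B|$ with
\[ 48(d+|A|)\leq w\leq49(d+|A|), \]
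and let $B$ permute a set of $w$ sites freely.

Put independent uniform bits on these sites. For $g\in B\setminus\{1\}$ there are at least $w/3$ disjoint pairs $\{x,gx\}$. By the Chernoff bound, the probability that fewer than $w/12$ of them receive different bits is at most $e^{-w/48}<1/|B|$. So some bit string differs from each of its nontrivial translates in at least $w/12\geq d$ places.

The product over all $B$ of the corresponding basis states is a $(k,d)$-frame with $\Gamma=A^k$. It uses $O(\lceil k/r\rceil d)=O(d+kd/\log d)$ sites, and Proposition~\ref{prp:frame} finishes the proof.
\end{proof}

\section{Good codes in the nilpotent case}\label{sec:nilpotent}

We now construct group codes of length $O(k+d)$ over nilpotent groups. They rest on the following lemma, which is proved in Section~\ref{subsec:test}. Here $e_1,\dots,e_k$ is the standard basis of $\FF_p^k$.

\begin{lem}\label{lem:test}
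Fix a prime $p$ and an integer $D\geq1$. For all $k$ and $d$ there is a list of $O_{p,D}(k+d)$ points of $\FF_p^k$, with repetitions allowed, that has the following property. If $F\in\FF_p[x_1,\dots,x_k]$ has degree at most $D$ and $F(e_i)\neq0$ for some $i$, then $F$ is nonzero on at least $d$ entries of the list.
\end{lem}

\subsection{Group codes over nilpotent groups}

\begin{prp}\label{prp:groupcode}
Over every finite nilpotent group $B$ there is a $(k,d)$-group code of length $O_B(k+d)$.
\end{prp}

\begin{proof}
The group $B$ is the direct product of its Sylow subgroups. Group codes over the factors can be padded to a common length and multiplied. So we may assume that $B$ is a nontrivial $p$-group, and view it as a group of upper unitriangular $t\times t$ matrices over $\FF_p$.

For $i\in[k]$ and $g\in B$ define a function $\FF_p^k\to B$ by
\[ \gamma_{i,g}(x):=I+\big(1-(x_i-1)^{p-1}\big)(g-I). \]
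It equals $g$ if $x_i=1$, and $I$ otherwise. Let $\Gamma$ be the finite group of all pointwise products of these functions. The map $\gamma\mapsto(\gamma(e_1),\dots,\gamma(e_k))$ sends $\Gamma$ onto $B^k$.

For $\mu<\nu$, the $(\mu,\nu)$ entry of each generator is a polynomial of degree at most $(\nu-\mu)(p-1)$. This property is preserved by products of unitriangular matrices. Hence all entries of all $\gamma\in\Gamma$ are polynomials of degree at most $D:=(t-1)(p-1)$.

Let $x^{(1)},\dots,x^{(N)}$ be the list from Lemma~\ref{lem:test}. If $\gamma(e_i)\neq I$, some off-diagonal entry of $\gamma$ is nonzero at $e_i$. It is then nonzero at $d$ or more of the $x^{(j)}$. So evaluation at $e_1,\dots,e_k,x^{(1)},\dots,x^{(N)}$ maps $\Gamma$ onto a $(k,d)$-group code.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Replace $A$ by a minimal subgroup that still maps onto $G$. The kernel of $A\to G$ then lies in every maximal subgroup of $A$, and hence in $\Phi(A)$. Since $G$ is nilpotent, so is $A$ by (G4). Now apply Proposition~\ref{prp:groupcode}, Lemma~\ref{lem:pointer} and Proposition~\ref{prp:frame}.
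\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every code satisfies $n\geq d$ and $q^n\geq m^k$, and $\naut\leq\ntr$. Together with Theorem~\ref{thm:upper} this gives (a). Together with Theorems~\ref{thm:lower} and~\ref{thm:general} it gives (b).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:test}}\label{subsec:test}

We evaluate functions on a curve over a large field and descend to $\FF_p$ by the trace. The trace introduces Frobenius twists, whose degrees must be kept small. Randriambololona \cite{Ran} handled such twists for products of two codewords. Here we isolate one homogeneous component of small degree.

We use the towers of Garcia and Stichtenoth \cite{GS}: for every prime power $b$ and every $e\geq1$ there is a function field over $\FF_{b^2}$ of genus at most $b^e$ with at least $(b-1)b^e$ rational places.

\begin{proof}[Proof of Lemma~\ref{lem:test}]
\emph{The list.} Put $c:=p^{2D+1}$, and let $b$ be the least power of $p$ with $b\geq3c+4$. Write $Q:=b^2=p^h$. Let $s=b^e$ be the least power of $b$ with $s\geq k+d$, so that $s\leq b(k+d)$. Put $M:=3cs+d$. Since $M+k+1\leq(b-1)s$, the corresponding function field has distinct rational places
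\[ \infty,\quad\mathfrak q_1,\dots,\mathfrak q_k,\quad\mathfrak p_1,\dots,\mathfrak p_M. \]
The number $3s-k$ is at least twice the genus. By the Riemann--Roch theorem there are functions $f_1,\dots,f_k\in L(3s\cdot\infty)$ with $f_j(\mathfrak q_i)=\delta_{ij}$. Write $f=(f_1,\dots,f_k)$, and apply the trace $\Tr\colon\FF_Q\to\FF_p$ to vectors entrywise. Our list consists of the $QM=O(k+d)$ points
\[ \Tr\big(y\,f(\mathfrak p_j)\big)\in\FF_p^k,\qquad j\in[M],\ y\in\FF_Q. \]

Let $F$ have degree at most $D$, with $F(e_i)\neq0$. If $F(0)\neq0$, the $M\geq d$ entries with $y=0$ suffice. So assume $F(0)=0$. The function $t\mapsto F(te_i)$ on $\FF_p$ is then given by a polynomial $\varphi$ of degree $r$, where $1\leq r\leq p-1$. Put $\sigma_0:=rp^{2D}$, and note that $\sigma_0<c<Q-1$.

\emph{Isolating one component.} The trace is given by the polynomial $T(z):=\sum_{\nu<h}z^{p^\nu}$. Decompose
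\[ F\big(T(z_1),\dots,T(z_k)\big)=\sum_{\sigma\geq0}F_\sigma(z) \]
into homogeneous polynomials $F_\sigma$ of degree $\sigma$. If $F_\sigma\neq0$, then $\sigma$ is a sum of at most $D$ powers $p^\nu$ with $\nu<h$. Hence $\sigma\leq D(Q-1)$, and the base-$p$ digits of $\sigma$ sum to at most $D$.

No such $\sigma$ other than $\sigma_0$ is congruent to $\sigma_0$ modulo $Q-1$. Indeed, for $1\leq j\leq D$ we have $j\leq p^D$ and
\[ \sigma_0+j(Q-1)=jQ+(r-1)p^{2D}+(p^D-1)p^D+(p^D-j). \]
The four summands occupy disjoint digit positions. The first contributes at least $1$ to the digit sum, and the third at least $D$. Since $\sum_{y\in\FF_Q^\times}y^a$ equals $-1$ if $Q-1$ divides $a$ and $0$ otherwise, we obtain
\begin{equation}\label{eq:extract}
F_{\sigma_0}(z)=-\sum_{y\in\FF_Q^\times}y^{-\sigma_0}F\big(\Tr(yz)\big)\qquad\text{for all }z\in\FF_Q^k.
\end{equation}

\emph{The component is nonzero at $e_i$.} For $z=e_i$ we have $F(\Tr(yz))=\varphi(T(y))$. This is a polynomial in $y$ of degree at most $(p-1)p^{h-1}<Q-1$. By \eqref{eq:extract}, $F_{\sigma_0}(e_i)$ is its coefficient of $y^{\sigma_0}$. The only way to write $rp^{2D}$ as a sum of at most $r$ powers of $p$ is to take $r$ copies of $p^{2D}$, and $2D<h$. So $F_{\sigma_0}(e_i)$ is the leading coefficient of $\varphi$, which is nonzero.

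\emph{Counting zeros.} The function $F_{\sigma_0}(f)$ lies in $L(3s\sigma_0\cdot\infty)$ and does not vanish at $\mathfrak q_i$. It therefore has at most $3s\sigma_0\leq3cs$ zeros, and is nonzero at $d$ or more of the places $\mathfrak p_j$. For each of these places, \eqref{eq:extract} gives some $y$ with $F(\Tr(yf(\mathfrak p_j)))\neq0$.
\end{proof}

\appendix

\section{Group theory background}\label{sec:background}

A finite group is nilpotent if and only if it is the direct product of its Sylow subgroups. The Frattini subgroup $\Phi(B)$ is the intersection of the maximal subgroups of $B$. If $B$ is a $p$-group, then $B/\Phi(B)$ is an $\FF_p$-vector space. Facts (G1)--(G5) concern finite groups and can be found in \cite{Hup}.

\begin{itemize}
\item[(G1)] A non-nilpotent group has a $p$-subgroup $P$, for some prime $p$, whose normalizer induces on $P$ a group of automorphisms that is not a $p$-group. This follows from Frobenius' normal complement theorem.
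\item[(G2)] (Burnside) An automorphism of a $p$-group $P$ that has order prime to $p$ and acts trivially on $P/\Phi(P)$ is trivial.
\item[(G3)] (Frattini) If $N$ is normal in $\Gamma$ and $P$ is a Sylow subgroup of $N$, then $\Gamma=N\cdot N_\Gamma(P)$.
\item[(G4)] If $B/\Phi(B)$ is nilpotent, then so is $B$.
\item[(G5)] Over an algebraically closed field of characteristic different from $\ell$, every representation of an $\ell$-group is monomial in a suitable basis.
\item[(G6)] Every compact Lie group has a finite subgroup that meets all of its connected components \cite[Lemme~5.11]{BS}.
\end{itemize}

\end{document}
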